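\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\DeclareMathOperator{\var}{\mathsf{var}}
\numberwithin{equation}{section}

\newtheorem*{Summary}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}{Remark}[section]

\newcommand{\Vc}{\mathbf{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title[Matrix Identities with Transposition]%
{Matrix Identities with Transposition:\\
A Short Proof That No Finite Basis Exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auinger, Dolinka and Volkov proved that several matrix semigroups with
transposition or Moore--Penrose inversion have no finite identity basis. We
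give a short self-contained proof that derives every case of their theorem
from one elementary property of a block code.
\end{abstract}

\maketitle

\section*{Background and motivation}

The laws $(xy)z=x(yz)$, $(xy)^T=y^Tx^T$ and $(x^T)^T=x$ hold for
matrices\footnote{All matrices are square and have at least two rows.} over
every field. Over a finite field there are many more laws, and one may ask
whether finitely many of them imply the rest. For multiplication alone,
Sapir~\cite{Sa87} and Volkov~\cite{Vo89} showed that the answer is negative.
Auinger, Dolinka and Volkov~\cite{ADV} then took unary operations into account
and obtained the following result.

\begin{Summary}
None of the following structures has a finite basis of identities:
\begin{itemize}
\item the multiplicative semigroup of all $n\times n$-matrices, $n\ge2$, over
a finite field, equipped with transposition;
\item the multiplicative semigroup of all $2n\times2n$-matrices, $n\ge1$, over
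a finite field, equipped with symplectic transposition;
\item the multiplicative semigroup of all complex $2\times2$-matrices,
equipped with Moore--Penrose inversion, either alone or together with
Hermitian conjugation;
\item the multiplicative semigroup of all Boolean $n\times n$-matrices,
$n\ge2$, equipped with transposition.
\end{itemize}
\end{Summary}

The proof in~\cite{ADV} combines two methods. The first follows~\cite{Vo89}:
it builds a series of critical Rees matrix semigroups, normalizes submatrices
of their sandwich matrices, and applies a membership theorem of
Auinger~\cite{Au92}. The second builds infinite finitely generated semigroups
from an iterated substitution. It rests on two combinatorial theorems of Sapir
about Zimin words \cite{Sa87,Sa95}, which are quoted without proof as
\cite[Propositions~2.4 and~2.5]{ADV}. Later, Auinger, Dolinka, Pervukhina and
Volkov~\cite{ADPV} and Lee~\cite{Lee} found general ways to carry the absence
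of a finite basis from a semigroup over to its expansion by an involution.
These shorten the applications, but they need the result for plain semigroups
as input. They also cover neither Moore--Penrose inversion nor
$2\times2$-matrices over fields of order congruent to $3$ modulo~$4$. Sapir's
combinatorics remains an input in recent work such as~\cite{RYZ}.

Here we prove the whole theorem without Zimin words, iterated substitutions or
Rees matrix semigroups, assuming only textbook facts. We encode letters by
long blocks, in such a way that any two adjacent letters of a block suffice to
decode it. An application of an identity in few variables cannot cut the
blocks at every position, so it can be decoded as well
(Proposition~\ref{decoding}). We use this twice. First, the code turns $m^2$
letters into $mr$ letters, with $r$ independent of $m$, and for $m>r$ this
contradicts a count of elements. Second, decoding turns an identity of
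$2\times2$-matrices into a false equality in a group of order~$8$.

Several ingredients are borrowed. For $m=r$ our code is Sapir's substitution
\cite{Sa87,Sa95}. Undoing a substitution at an uncut pair of adjacent letters
is a device from his proof and from the theory of avoidable words,
cf.~\cite{BMT}. Subsection~\ref{second} recasts in terms of words the long
cycles in the sandwich matrices of \cite{Vo89,Au92,ADV}; the use of zero
products to record adjacency is studied in~\cite{JV}. The test matrices of
Section~\ref{applications} and the use of the law $x^2yx=xyx^2$ come, up to
small changes, from~\cite{ADV}. What we believe to be new is the argument that
joins them. It decodes the steps of a deduction directly and compatibly with
reversal, it replaces iteration by counting, and it lets one proposition do
the work of both methods.

Section~\ref{preliminaries} fixes the language, Section~\ref{tools} contains
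the decoding argument, and Section~\ref{applications} checks its hypotheses
for matrices.

\section{Preliminaries}\label{preliminaries}

\subsection{Vocabulary of unary semigroups}

A \emph{unary semigroup} is a semigroup with one or two extra unary
operations, on which no laws are imposed. A \emph{variety} is the class of all
unary semigroups of a given type that satisfy some set of identities; it is
\emph{finitely based} if this set can be chosen finite. We write $\var\Sc$ for
the variety defined by all identities of $\Sc$. It contains every homomorphic
image of a unary subsemigroup of $\Sc$, and it is finitely based exactly when
$\Sc$ has a finite identity basis.

A variety is \emph{locally finite} if its finitely generated members are
finite. This is so for $\var\Sc$ whenever $\Sc$ is finite
\cite[Theorem~II.10.16]{BS}. A finite $\Sc$ lying in no finitely based locally
finite variety is called \emph{inherently nonfinitely based}; in particular,
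such an $\Sc$ has no finite identity basis.

An \emph{involutory monoid} is a monoid with an operation ${}^*$ such that
$(xy)^*=y^*x^*$ and $(x^*)^*=x$. If the type has two unary symbols, both are
interpreted as ${}^*$. Groups are regarded as involutory monoids under
inversion. An element $x$ is \emph{symmetric} if $x^*=x$; the identity element
$1$ always is. Neither $1$ nor a zero element is part of the type.

\subsection{Words and deductions}

For a finite alphabet $A$, let $\Wc(A)$ be the involutory monoid of all words
over $A$, including the empty word, with \emph{reversal} as ${}^*$. Any map
from $A$ to the symmetric elements of an involutory monoid extends to a
homomorphism from $\Wc(A)$ that sends the empty word to~$1$.

Fix a variety $\Vc$. Two words $U,U'\in\Wc(A)$ are \emph{equivalent}, written
$U\equiv U'$, if they have the same image under every homomorphism from
$\Wc(A)$ to a member of $\Vc$. A set of words is \emph{saturated} if it is a
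union of classes of the congruence $\equiv$. A \emph{$k$-step} is a pair of
words
\begin{equation}\label{step}
U=u(W_1,\dots,W_k),\qquad U'=u'(W_1,\dots,W_k),
\end{equation}
where $u(z_1,\dots,z_k)=u'(z_1,\dots,z_k)$ is an identity of $\Vc$ and
$W_1,\dots,W_k\in\Wc(A)$. The two words of a step are equivalent, so the
quotient $\Fc(A)=\Wc(A)/{\equiv}$ belongs to $\Vc$. We need the following form
of Birkhoff's completeness theorem.

\begin{Lemma}\label{chains}
If $\Vc$ is finitely based, then there is $k\ge1$ such that, over any
alphabet, any two equivalent words are joined by a finite chain of $k$-steps.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be a finite basis, written in the variables $z_1,\dots,z_{k-2}$.
Consider the $k$-steps that arise from the identities
\[
z_{k-1}\,u\,z_k=z_{k-1}\,v\,z_k\quad\text{and}\quad
z_{k-1}\,u^*z_k=z_{k-1}\,v^*z_k,
\]
where $u=v$ runs over $\Sigma$. This set of pairs is stable under reversal and
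under multiplication by a word on either side. Hence the equivalence relation
it generates is a congruence on $\Wc(A)$. Since $z_{k-1}$ and $z_k$ may be
given the empty value, the quotient satisfies $\Sigma$ and so lies in $\Vc$.
Therefore equivalent words have the same image in this quotient.
\end{proof}

\section{Tools}\label{tools}

\subsection{A code and its decoders}

Given integers $m\ge2$ and $r\ge3$, take the alphabets
\[
X=\{x_{ij}\mid 1\le i,j\le m\},\qquad
A=\{a_{ic}\mid 1\le i\le m,\ 1\le c\le r\},
\]
and call $A_c=\{a_{1c},\dots,a_{mc}\}$ the $c$-th \emph{column} of $A$. Encode
the letter $x_{ij}$ by the \emph{code word}
\[
\gamma(x_{ij})=a_{i1}\,a_{j2}\,a_{i3}\,a_{j4}\cdots\ \in A_1A_2\cdots A_r,
\]
which has first index $i$ in the odd columns and $j$ in the even ones. Extend
$\gamma$ multiplicatively to a map $\Wc(X)\to\Wc(A)$.

For $1\le c<r$, a letter of $A_c$ and a letter of $A_{c+1}$ lie together in
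exactly one code word. Define the \emph{decoder}
$\delta_c\colon\Wc(A)\to\Wc(X)$ as follows. Run through all pairs of adjacent
letters of a word from left to right. Whenever a pair consists of a letter of
$A_c$ and a letter of $A_{c+1}$, \emph{in either order}, write down the letter
of $X$ whose code word contains both. Then
\begin{equation}\label{decoders}
\delta_c(U^*)=\delta_c(U)^*\quad\text{and}\quad\delta_c(\gamma(w))=w
\end{equation}
for all $U\in\Wc(A)$ and $w\in\Wc(X)$. (As $r\ge3$, nothing is written at the
junction of two code words.) In general the decoders are not multiplicative,
and they may disagree with each other.

\begin{Prop}\label{decoding}
For each finitely based variety $\Vc$ there is $r\ge3$ such that the following
holds for every $m\ge2$. Let $L\subseteq\Wc(A)$ be saturated, and let $\psi$
be a homomorphism from $\Wc(X)$ to a member of $\Vc$ such that the maps
$\psi\delta_1,\dots,\psi\delta_{r-1}$ agree on $L$. Then
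$\psi\delta_1(U)=\psi\delta_1(U')$ for all equivalent $U,U'\in L$.
\end{Prop}

\begin{proof}
Take $k$ from Lemma~\ref{chains} and put $r=2k+2$. A chain of steps that
starts in $L$ stays in $L$, so we may assume that $U,U'$ form a single
$k$-step~\eqref{step}. The first and last letters of $W_1,\dots,W_k$ lie in at
most $2k$ columns. Choose $c<r$ such that $A_c$ is none of these.

The words that neither begin nor end with a letter of $A_c$ form an involutory
submonoid of $\Wc(A)$ containing $W_1,\dots,W_k$. The decoder $\delta_c$
writes nothing at the junction of two such words, and it commutes with
reversal. Hence it is a homomorphism on this submonoid. Since $u=u'$ holds in
$\Vc$, we get
\[
\psi\delta_c(U)=u\bigl(\psi\delta_c(W_1),\dots,\psi\delta_c(W_k)\bigr)
=u'\bigl(\psi\delta_c(W_1),\dots,\psi\delta_c(W_k)\bigr)=\psi\delta_c(U').
\]
Finally, $\psi\delta_c=\psi\delta_1$ on $L$.
\end{proof}

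\subsection{Decoding and counting}\label{first}

\begin{Thm}\label{criterion 1}
Let $\Vc$ be a locally finite variety containing an involutory monoid with
zero that has symmetric elements $p,s$ with
\begin{equation}\label{ps}
p^2=0,\qquad psp=p\ne0.
\end{equation}
Then $\Vc$ is not finitely based.
\end{Thm}

\begin{proof}
Suppose that $\Vc$ is finitely based. Take $r$ from
Proposition~\ref{decoding} and put $m=r+1$, so that $|X|=m^2>mr=|A|$.

\smallskip
1. For disjoint sets $P,Q\subseteq A$, call a word \emph{$(P,Q)$-alternating}
if erasing its letters outside $P\cup Q$ leaves a word in $(PQ)^\ell$ for some
$\ell\ge0$. We claim that these words form a saturated set.

Let $U$ be such a word, let $U'\equiv U$, and let $W$ be what is left of $U'$
after the erasure. Let $\varphi$ send the letters of $P$ to $p$, those of $Q$
to $s$, and all others to~$1$. Then
\[
\varphi(W)\,p=\varphi(U')\,p=\varphi(U)\,p=(ps)^\ell p=p\ne0.
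\]
As $p^2=0$, the word $W$ has no two adjacent letters from $P$ and does not end
with a letter from $P$. Now send $P$ to $s$ and $Q$ to $p$ instead, and use
$p(sp)^\ell=p\ne0$. This shows that $W$ has no two adjacent letters from $Q$
and does not begin with a letter from $Q$. Thus $U'$ is $(P,Q)$-alternating.

\smallskip
2. The set $L=\gamma(\Wc(X))$ is saturated. By Step~1, it is enough to show
that a word $U$ lies in $L$ if and only if it is
\begin{itemize}
\item[(a)] $(A_c,A_{c'})$-alternating for all $c<c'$, and
\item[(b)] $(\{a_{ic}\},\{a_{i,c+2}\})$-alternating for all $i$ and all
$c\le r-2$.
\end{itemize}
Code words have these properties, and hence so do their products. Conversely,
(a) implies that all columns occur in $U$ equally often, that the $t$-th
letter from $A_c$ precedes the $t$-th letter from $A_{c+1}$, and that the
$t$-th letter from $A_r$ precedes the $(t+1)$-st letter from $A_1$. So $U$ is
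a product of blocks from $A_1A_2\cdots A_r$. If some block is not a code word,
take the first such block. It contains letters $a_{ic}$ and $a_{j,c+2}$ with
$i\ne j$. In the prefix of $U$ ending with this block, $a_{j,c+2}$ occurs more
often than $a_{jc}$, contrary to~(b).

\smallskip
3. By \eqref{decoders}, all decoders agree on $L$. Apply
Proposition~\ref{decoding} to the quotient map $\psi\colon\Wc(X)\to\Fc(X)$. It
shows that $\gamma(w)\equiv\gamma(w')$ implies $w\equiv w'$. Thus $\gamma$
takes inequivalent words to inequivalent words, and $|\Fc(X)|\le|\Fc(A)|$.

On the other hand, map $|A|$ of the letters of $X$ bijectively onto $A$ and
the remaining ones to the empty word. Since $\Fc(A)\in\Vc$, this induces a
surjection $\Fc(X)\to\Fc(A)$. It is not injective: a letter can be sent to
$p\ne1$, so it is not equivalent to the empty word. Both $\Fc(X)$ and $\Fc(A)$
are finite because $\Vc$ is locally finite. Hence $|\Fc(X)|>|\Fc(A)|$, a
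contradiction.
\end{proof}

\begin{Rmk}
With all mention of unary operations deleted, the argument proves Sapir's
theorem~\cite{Sa87} that the six-element Brandt monoid is inherently
nonfinitely based: take the matrix units $e_{12}$ and $e_{21}$ as $p$ and $s$.
It does not give his general criterion in terms of Zimin words, which we do
not need.
\end{Rmk}

\subsection{Decoding into a group}\label{second}

The next criterion assumes no finiteness.

\begin{Thm}\label{criterion 2}
A variety $\Vc$ is not finitely based if it has the following three
properties.
\begin{itemize}
\item[(i)] $\Vc$ contains an involutory monoid with zero that has symmetric
elements $p,q,s$ such that a product of factors from $\{p,q,s\}$ is $0$
exactly when some factor $p$ is adjacent to a factor $q$.
\item[(ii)] $\Vc$ contains a group with non-commuting elements $g_1,g_2$ of
order $2$.
\item[(iii)] There is a term $e(z)$ in one variable such that, for every $r$,
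the identity $f^2yf=fyf^2$ with $f=e(z_1)\cdots e(z_r)$ holds in $\Vc$.
\end{itemize}
\end{Thm}

\begin{proof}
Suppose that $\Vc$ is finitely based. Take $r$ from
Proposition~\ref{decoding} and put $m=2$.

\smallskip
1. Call the letter $a_{ic}$ \emph{inner} if $1<c<r$. Let $L$ consist of the
words in which every occurrence of an inner letter $a_{ic}$ has both a left
and a right neighbour, each belonging to $\{a_{i,c-1},a_{ic},a_{i,c+1}\}$. For
an inner letter $a_{ic}$, let $\varphi_{ic}$ send it to $p$, the two letters
$a_{i,c\pm1}$ to $s$, and all other letters to $q$. By~(i), a word $U$ lies in
$L$ if and only if $q\,\varphi_{ic}(U)\,q\ne0$ for all inner $a_{ic}$. Hence
$L$ is saturated.

\smallskip
2. The elements $g_1,g_2$ are symmetric, so $\psi(x_{ij})=g_i$ defines a
homomorphism from $\Wc(X)$ to the group in~(ii). Let $U\in L$ and $1<c<r$; we
check that $\psi\delta_{c-1}(U)=\psi\delta_c(U)$. The letters of $A_c$ occur
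in $U$ in maximal runs $a_{ic}\cdots a_{ic}$, and each run is flanked by two
letters from $\{a_{i,c-1},a_{i,c+1}\}$. The decoders $\delta_{c-1}$ and
$\delta_c$ write only on entering or leaving such a run. If $t$ of the two
flanking letters equal $a_{i,c-1}$, then the run contributes $g_i^{\,t}$ to
$\psi\delta_{c-1}(U)$ and $g_i^{\,2-t}$ to $\psi\delta_c(U)$. These are equal
since $g_i^2=1$. Thus $\psi\delta_1,\dots,\psi\delta_{r-1}$ agree on $L$.

\smallskip
3. In $\Wc(A)$ we have $e(a)=a^d$ for each letter $a$, where $d\ge1$ is the
number of occurrences of $z$ in $e(z)$. Put
\[
Y=a_{11}^d\,a_{12}^d\cdots a_{1r}^d,\qquad Z=a_{21}\,a_{22}\cdots a_{2r}.
\]
The words $Y^2ZY$ and $YZY^2$ lie in $L$ and are equivalent by~(iii). However,
\[
\psi\delta_1(Y^2ZY)=g_1^2g_2g_1=g_2g_1\ne g_1g_2=g_1g_2g_1^2
=\psi\delta_1(YZY^2),
\]
contrary to Proposition~\ref{decoding}.
\end{proof}

\section{Applications}\label{applications}

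The four theorems of this section together make up the theorem stated at the
beginning. We write $\M_n(K)$ for the set of $n\times n$-matrices over a field
$K$ and $I$ for an identity matrix. Vectors are rows.

\subsection{Matrices with Moore--Penrose inversion}

Let $C^*$ be the Hermitian conjugate of a complex matrix $C$. The
\emph{Moore--Penrose inverse} $C^\dag$ is the unique matrix $D$ with $CDC=C$,
$DCD=D$, $(CD)^*=CD$ and $(DC)^*=DC$, see~\cite{Pe55}. Substitution in these
equations shows that $0^\dag=0$, that $C^\dag=C^{-1}$ for invertible $C$, and
that
\begin{equation}\label{rank one}
(u^Tv)^\dag=\frac{v^Tu}{(uu^T)(vv^T)}
\end{equation}
for non-zero real vectors $u,v$.

\begin{Thm}\label{MP}
Neither $\langle\M_2(\mathbb C),\cdot,{}^\dag\rangle$ nor
$\langle\M_2(\mathbb C),\cdot,{}^\dag,{}^*\rangle$ has a finite identity
basis.
\end{Thm}

\begin{proof}
We check the conditions of Theorem~\ref{criterion 2} for the variety generated
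by either structure.

(i) Take $I$ together with the real matrices of rank at most $1$. By
\eqref{rank one}, this monoid is closed under ${}^\dag$ and ${}^*$, and on it
both operations agree with transposition up to a non-zero scalar factor.
Identifying matrices that differ by such a factor, we get an involutory monoid
with zero. Let $p,q,s$ be the classes of the symmetric matrices $v^Tv$ for
$v=(1,0)$, $(0,1)$, $(1,1)$, respectively. We have
\[
(v_1^Tv_1)(v_2^Tv_2)\cdots(v_\ell^Tv_\ell)
=(v_1v_2^T)\cdots(v_{\ell-1}v_\ell^T)\cdot v_1^Tv_\ell.
\]
The scalar product of $(1,0)$ and $(0,1)$ is $0$, while all other scalar
products of our three vectors equal $1$ or $2$. This gives~(i).

(ii) The matrices
\[
g_1=\mat{1}{0}{0}{-1},\qquad g_2=\mat{0}{1}{1}{0}
\]
have order $2$, and $g_1g_2=-g_2g_1\ne g_2g_1$. They generate the group of the
eight signed permutation matrices, on which ${}^\dag$, ${}^*$ and ${}^T$ all
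coincide with inversion.

(iii) The term $e(z)=zz^\dag$ sends invertible matrices to $I$ and singular
matrices to singular ones. So each value $C$ of $e(z_1)\cdots e(z_r)$ is
either $I$ or singular. In both cases $C^2=\lambda C$ for a scalar $\lambda$;
for a singular $2\times2$-matrix this is the Cayley--Hamilton theorem. Hence
$C^2DC=\lambda\,CDC=CDC^2$ for every matrix $D$.
\end{proof}

\subsection{Matrices with transposition over finite fields}

\begin{Thm}\label{transpose}
Let $K$ be a finite field and $n\ge2$. Then
$\langle\M_n(K),\cdot,{}^T\rangle$ has no finite identity basis. It is
inherently nonfinitely based if $n\ge3$ or if $-1$ is a square in $K$.
\end{Thm}

\begin{proof}
Assume first that $n\ge3$ or that $-1$ is a square. Then some $v\in K^n$ has
first coordinate $1$ and satisfies $vv^T=0$. Indeed, if $-1=\alpha^2$, which
includes the case of characteristic $2$, take $v=(1,\alpha,0,\dots,0)$.
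Otherwise $n\ge3$ and $|K|$ is odd. The sets $\{1+\alpha^2\mid\alpha\in K\}$
and $\{-\beta^2\mid\beta\in K\}$ then have $(|K|+1)/2$ elements each, so they
meet, and we take $v=(1,\alpha,\beta,0,\dots,0)$ with $1+\alpha^2=-\beta^2$.
Put $p=v^Tv$ and let $s$ be the matrix unit $e_{11}$. These matrices are
symmetric, and they satisfy \eqref{ps} because $vv^T=0$ and $vsv^T=1$. So
Theorem~\ref{criterion 1} applies to every locally finite variety containing
$\langle\M_n(K),\cdot,{}^T\rangle$.

In the remaining case $n=2$ and $2\ne0$ in $K$, and we use
Theorem~\ref{criterion 2}. For~(i), take the quotient of
$\langle\M_2(K),\cdot,{}^T\rangle$ by non-zero scalar factors. The
computations with $p,q,s$ and $g_1,g_2$ in the proof of Theorem~\ref{MP} need
only $2\ne0$, so (i) and (ii) hold. For~(iii), take $e(z)=z^d$ with
$d=|\mathrm{GL}_2(K)|$. This term again sends invertible matrices to $I$ and
singular matrices to singular ones, which is all that was used there.
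\end{proof}

\begin{Rmk}
In the remaining case the structure is not inherently nonfinitely based
\cite[Theorem~3.11]{ADV}. So Theorem~\ref{criterion 1} alone could not cover
all finite fields.
\end{Rmk}

\subsection{Matrices with symplectic transposition}

In terms of $n\times n$-blocks, this involution of $\M_{2n}(K)$ is given by
\[
\mat{B}{C}{D}{E}^{\!S}=\mat{E^T}{-C^T}{-D^T}{B^T}.
\]

\begin{Thm}
If $K$ is a finite field and $n\ge1$, then
$\langle\M_{2n}(K),\cdot,{}^S\rangle$ is inherently nonfinitely based.
\end{Thm}

\begin{proof}
The matrices
\[
p=\mat{0}{I}{0}{0},\qquad s=\mat{0}{0}{I}{0}
\]
satisfy \eqref{ps}, and $p^S=-p$, $s^S=-s$. In the quotient that identifies
each matrix with its negative, they become symmetric and still satisfy
\eqref{ps}. Now apply Theorem~\ref{criterion 1}.
\end{proof}

\subsection{Boolean matrices}

These are the matrices over $\{0,1\}$, multiplied by the usual rule with the
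convention $1+1=1$.

\begin{Thm}
For $n\ge2$, the semigroup of Boolean $n\times n$-matrices with transposition
is inherently nonfinitely based.
\end{Thm}

\begin{proof}
The Boolean $2\times2$-matrices with no zero row and no zero column form an
involutory monoid whose zero element is the all-ones matrix $J$. Bordering
with zeros embeds it, as a unary semigroup, into the Boolean
$n\times n$-matrices. Its symmetric elements
\[
p=\mat{0}{1}{1}{1},\qquad s=\mat{1}{1}{1}{0}
\]
satisfy $p^2=J$ and $psp=p\ne J$. Now apply Theorem~\ref{criterion 1}.
\end{proof}

\end{document}
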